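\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\ab}{\bar\alpha}
\newcommand{\ub}{\bar u}
\newcommand{\ns}{\slashed n}
\newcommand{\nbs}{\slashed{\bar n}}
\newcommand{\eps}{\slashed\varepsilon}
\newcommand{\es}{\slashed e}
\begin{document}

\title{End-point resummation of the $B\rightarrow K^{*}+\gamma$ form factor
in perturbative QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum the end-point logarithms of the gluon-exchange amplitude for
$B\rightarrow V\gamma$ to all orders. For light mesons, in the heavy-quark
limit, the divergent convolutions are replaced by a term of order
$\alpha_s^0$, given by the end-point values of the distribution amplitudes at
the hard-collinear scale. No cutoff remains. For weakly bound quarks we obtain
the complete double-logarithmic series in closed form. It reproduces the known
one-loop term for $B_c\rightarrow J/\psi$ and predicts the higher orders.
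The effect on the branching ratio is estimated.
\end{abstract}

\section{Introduction}

The decay $B\rightarrow K^*\gamma$ has served as a test of the
$b\rightarrow s$ transition since its observation by CLEO \cite{CLEO}.
Its rate is governed by the tensor form factor $T_1(0)$.
Dariescu and Dariescu \cite{DD} estimated this quantity from one-gluon
exchange with the spectator, following Szczepaniak, Henley and Brodsky
\cite{SHB}. Their convolution diverges when the spectator carries a small
fraction of the $K^*$ momentum, and they cut it off at a fraction
$a\simeq0.05-0.1$.

The divergence is present in QCD itself. Factorization theorems \cite{BF,QCDF}
absorb it into a soft form factor $\xi_\perp$, which is not suppressed relative
to hard scattering \cite{LN04} and is usually taken from sum rules
\cite{CZ,DFH,BSZ}. The sum rules suggest that it is controlled by the
end-point behavior of the distribution amplitudes \cite{CZ,DFH}. Sudakov
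factors have been used to damp the end points \cite{Sud}, but without summing
the repeated exchanges of the soft spectator.

That summation is due to Bell, B\"oer, Feldmann, Horstmann and Shtabovenko
\cite{B1,B2}. They derived the double logarithms of the non-relativistic
$B_c\rightarrow\eta_c$ form factor and checked them through three loops.
A recent Letter \cite{B3} obtains them from evolution equations with cutoffs
and gives integral representations of the solution. These works treat a
pseudoscalar final state, and the Letter leaves the extension to light mesons
open. For $B_c\rightarrow J/\psi$ there are calculations at one \cite{QSY} and
two loops \cite{Shi}, but we know of no all-order result.

We use the method of \cite{B1,B2,B3} to obtain two new results. One is the
double-logarithmic series of $T_1(0)$ for weakly bound quarks,
Eq.~(\ref{T1NR}). The other is the asymptotic value of $T_1(0)$ for light
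mesons, Eq.~(\ref{main}), which expresses the soft form factor through
distribution amplitudes alone.

The paper is arranged as follows. Section 2 fixes the notation and the
approximation. In section 3 we compute the exchange amplitude, and in section 4
we derive the equations that iterate it. They are solved for weakly bound
quarks in section 5 and for light mesons in section 6. The branching ratio is
discussed in section 7.

\section{Brief Review of the Framework}

Let $n^2=\bar n^2=0$, $n\cdot\bar n=2$, $k_+=n\cdot k$ and
$k_-=\bar n\cdot k$. The $B$ meson has velocity $v=(n+\bar n)/2$. The vector
meson has mass $m_V$, transverse polarization $\varepsilon$ (complex
conjugation is understood) and momentum $P$ with $P_-=Q$. For a real photon
$Q=m_B$. The quark $q_1$ in $V$ has mass $m_1$ and momentum fraction $u$. The
spectator antiquark has mass $m$ and fraction $\ub=1-u$. Annihilation graphs
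are not considered. We write
\begin{equation}
\ab=\frac{\alpha_sC_F}{2\pi},\quad r=\frac{C_A}{2C_F},\quad
L=\ln\frac{Q}{m_V},\quad z=\ab L^2,\quad
{\cal C}=\frac{2\pi^2f_Bm_B}{N_cQ^2}.
\end{equation}
For a photon of momentum $m_B\bar n/2$ and polarization $\eta$, the dipole
current is $-im_B\,\bar q_1\Gamma b$ with
$\Gamma=\frac12\nbs\slashed\eta(1+\gamma_5)$. Up to a common phase,
\begin{equation}
\langle V|\bar q_1\Gamma b|\bar B\rangle=\frac Q4\,T_1(0)\,\tau,\qquad
\tau={\rm Tr}\,[\ns\eps\Gamma(1+\slashed v)\gamma_5].
\end{equation}
The part of $T_1(0)$ in which the $b$ quark couples through its eikonal vertex
is $\xi_\perp$.

We call a parton fast if $k_-$ is comparable with $Q$, and slow otherwise.
A loop of fast partons has no room for a logarithm of $k_-$. The leading double
logarithms therefore follow from tree graphs of fast partons in the field of
the slow ones \cite{B3}. These graphs are expanded in the transverse quantities
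$T=k_\perp,\ g_sA_\perp$ and the light masses, in the gauge $n\cdot A=0$ for
the slow field. The component $\bar q\nbs$ of the spectator field counts as
$T/k_+$ relative to $\bar q\ns$. By boost invariance and dimensional analysis
the expansion parameter is $T^2/(Qk_+)\sim k_-/Q$. Only the first term, linear
in $T$, can give a logarithm of $k_-$. Hence we need the slow antiquark and at
most one slow transverse gluon.

Let $\bar q(\omega)$ and $A_\perp(\omega_g)$ be the Fourier components along
the light ray that absorb plus momenta $\omega$ and $\omega_g$, and let $h$ be
the static $b$ field. The $B$-meson amplitudes are defined by
\begin{equation}
\langle0|\bar q(\omega)\left\{-\ns,\ \tfrac12\nbs\ns,\
g_s\slashed A_\perp(\omega_g)\ns\right\}\eps\Gamma h|\bar B\rangle
=\frac{f_Bm_B}{4}\,\tau\,\{\phi_+,\ \phi_-,\ \phi_g\}.
\end{equation}
We shall need the moments
\begin{gather}
I_0=\int\frac{d\omega}{\omega}\phi_+,\qquad
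I_+=m\int\frac{d\omega}{\omega^2}\phi_+,\qquad
I_-=\int\frac{d\omega}{\omega}\phi_-,\nonumber\\
I_3=\int\frac{d\omega\,d\omega_g\;\phi_g}{\omega(\omega+\omega_g)},\qquad
I_4=\int\frac{d\omega\,d\omega_g\;\phi_g}{(\omega+\omega_g)^2}.
\end{gather}
The outgoing pair is projected on $V$ with $\Pi/(4N_c)$, where
\begin{equation}
\Pi=f_\perp\phi(\ub)\,\eps\slashed P+\tfrac14f_\parallel m_V\,\eps
\left[\psi(\ub)\,\nbs\ns+\tilde\psi(\ub)\,\ns\nbs\right].
\label{Pi}
\end{equation}
The three functions have unit integral. The amplitude $\phi$ is of twist two.
For massless quarks $\psi$ is the twist-three combination
$g_\perp^{(v)}-\frac14dg_\perp^{(a)}/du$ of \cite{BBKT}, with asymptotic form
$3u^2$. For $m=0$ the end-point behavior is \cite{BBKT,BJM}
\begin{equation}
\phi_+\sim\omega,\quad\phi_-\sim1,\quad\phi_g\sim\omega\omega_g,\quad
\phi\sim\ub,\quad\psi\sim1.
\label{endp}
\end{equation}
For weakly bound quarks one has instead, at lowest order,
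$f_\perp=f_\parallel=f$, $\phi_\pm=\delta(\omega-m)$, $\phi_g=0$ and
$\phi=\psi=\tilde\psi=\delta(\ub-m/m_V)$, with $m_V=m+m_1$. This case is
under perturbative control when $m_b\gg m,m_1\gg\Lambda_{QCD}$.

\section{Radiative Transition Form Factor}

Let the slow antiquark have momentum $k$ with $k_+=\omega$. The exchanged gluon
has virtuality $-\ub Q\omega$, and the internal light quark has virtuality
$-Q\omega$. In Feynman gauge, emission from the light quark and eikonal
emission from the $b$ quark give
\begin{equation}
{\cal A}=-g_s^2C_F\,\bar q(\omega)\left[
\frac{\gamma^\mu\Pi\gamma_\mu(\frac Q2\ns-\slashed k_\perp+m_1)}{\ub Q^2\omega^2}
+\frac{\nbs\,\Pi}{\ub^2Q^2\omega}\right]\Gamma h ,
\label{A2}
\end{equation}
where we used $\nbs\Gamma=0$. We insert (\ref{Pi}) and apply
$\gamma^\mu\eps\slashed P\gamma_\mu=0$ and
$\gamma^\mu\slashed a\slashed b\slashed c\gamma_\mu=-2\slashed c\slashed b\slashed a$.
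The function $\tilde\psi$ drops out, and the contribution to $\xi_\perp$ is
\begin{equation}
{\cal C}\,\ab\int d\omega\,d\ub\left[
f_\perp\frac{\phi_-(\omega)\,\phi(\ub)}{\omega\,\ub^2}
+f_\parallel m_V\frac{\phi_+(\omega)\,\psi(\ub)}{\omega^2\,\ub}\right].
\label{tree}
\end{equation}
With the behavior (\ref{endp}), each term diverges logarithmically in both
variables.

Next we add a slow gluon of momentum $l=\omega_g\bar n/2$ and transverse
polarization $e$. It supplies the one power of $T$, so we may set
$\bar q\nbs=0$ and $\Pi=\frac Q2X\ns$, leaving the factor $f_\perp\phi$
implicit. Here $X=\eps$, and $X=\gamma_5$ will serve as a check.
Absorption on the outgoing antiquark or quark makes the replacement
\begin{equation}
\Pi\rightarrow\frac{g_s}{4\ub}\,\nbs\es X\ns\qquad\mbox{or}\qquad
\Pi\rightarrow-\frac{g_s}{4u}\,X\ns\es\nbs ,
\end{equation}
with color factor $C_F-C_A/2$. Absorption on the internal quark has color
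factor $C_F$. In background Feynman gauge the three-gluon vertex reduces to
$2g_sf^{abc}(e^\rho l^\mu-e^\mu l^\rho)$, with color factor $C_A/2$.
Fast lines that precede the absorption carry
$\Omega=\omega+\omega_g$ in place of $\omega$. The graphs with eikonal
emission from the $b$ quark vanish, because $\bar q\nbs=0$ and
$\bar n\cdot l=\bar n\cdot e=0$. In units of $g_s^3C_F/(\ub^2Q)$, the
matrices standing between $\bar q$ and $\Gamma h$ are
\begin{equation}
\begin{aligned}
\mbox{outgoing antiquark:}&\quad-(1-r)\,\frac{\es X\ns}{\Omega^2},\\
\mbox{exchanged gluon:}&\quad r\,\frac{\omega_g\,\es X\ns}{\omega\,\Omega^2},\\
\mbox{outgoing quark:}&\quad-(1-r)\,\frac{\ub}{2u}\,
\frac{\gamma_\perp^\mu X\es\gamma_{\perp\mu}\ns}{\omega\,\Omega},\\
\mbox{internal quark:}&\quad\frac{c\,\ub}{2}\,\frac{X\es\ns}{\omega\,\Omega},
\end{aligned}
\label{three}
\end{equation}
where $\gamma^\mu X\ns\gamma_\mu=cX\ns$. For $X=\eps$ we have $c=0$ and
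$\gamma_\perp^\mu\eps\es\gamma_{\perp\mu}=2\es\eps$. Adding (\ref{three}) to
(\ref{tree}), we find for a weakly bound $V$, with $\ub=m/m_V$,
\begin{equation}
\xi_\perp=\frac{{\cal C}\ab f}{\ub^2}
\left[I_++I_--rI_3+I_4+(1-r)\frac{\ub}{u}I_3\right].
\label{xiperp}
\end{equation}

For a pseudoscalar, $\Pi=f\gamma_5(\slashed P+m_V)$ and $c=2$, and the third
line of (\ref{three}) vanishes. The first term of (\ref{A2}) then contains
$\gamma_5(2m_V-m_1-\slashed k_\perp)\ns$. We remove $\slashed k_\perp$ by the
equation of motion
$\bar q\slashed k_\perp\ns=\bar q\,(g_s\slashed A_\perp-\frac\omega2\nbs-m)\ns$.
The bracket of (\ref{xiperp}) is then replaced by
\begin{equation}
I_++(1+\ub)I_-+(\ub-r)I_3+uI_4 .
\label{ps}
\end{equation}
Its three-particle part agrees with Eq.~(3.11) of \cite{B2}. The term in
(\ref{xiperp}) proportional to $\ub/u$ has no pseudoscalar counterpart.

It remains to include the non-eikonal emission from the $b$ quark. This adds to
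the matrix between $\bar q$ and $h$ in (\ref{A2})
\begin{equation}
g_s^2C_Ff_\perp\phi\,\frac{\gamma_\mu\eps\ns\Gamma\ns\gamma^\mu}{4m_b\ub\omega}
=-g_s^2C_Ff_\perp\phi\,\frac{\ns\slashed\eta\eps(1+\gamma_5)}{m_b\ub\omega}.
\end{equation}
The matrices $\ns\slashed\eta\eps(1+\gamma_5)$ and $\ns\eps\Gamma$ have the
same trace with $(1+\slashed v)\gamma_5$. We thus recover the known
factorizable term \cite{BF},
\begin{equation}
T_1(0)=\xi_\perp+{\cal C}\ab f_\perp I_0\int\frac{d\ub}{\ub}\,\phi(\ub).
\label{T1}
\end{equation}

\section{Evolution of the End-Point Moments}

The moments depend on the upper limit $\Lambda$ placed on the minus momenta of
the slow partons. We raise $\Lambda$ step by step up to $Q$.

Consider an on-shell antiquark of momentum $p$, with $p_-=\Lambda$ and
$p_+=\omega$, produced from a slower one with plus momentum
$\omega'\gg\omega$. Its amplitude is the limit $\ub=\Lambda/Q\rightarrow0$ of
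(\ref{A2}), in which the quark vertex is eikonal too:
\begin{equation}
-g_s^2C_F\,\bar q(\omega')\left[\frac{\ns}{\Lambda\omega'^2}
+\frac{\nbs}{\Lambda^2\omega'}\right]v_p .
\label{rung}
\end{equation}
Here $v_p$ is the antiquark spinor. The phase space is
$d\omega\,d\Lambda/(16\pi^2)$, restricted by $\omega\Lambda>m^2$. We include the
sign of the antiquark line, sum over spins and average over the azimuth of $p$.
This gives
\begin{equation}
\frac{\partial\bar q(\omega)}{\partial\Lambda}=\frac{\ab}{2}\int_\omega d\omega'\,
\bar q(\omega')\left[\frac{\ns}{\Lambda\omega'^2}+\frac{\nbs}{\Lambda^2\omega'}\right]
\left(\frac\Lambda2\ns+\frac\omega2\nbs-m\right).
\end{equation}
Multiplying on the right by $-\ns$ or by $\frac12\nbs\ns$, we obtain
\begin{align}
\frac{\partial\phi_+(\omega)}{\partial\ln\Lambda}&=\ab\int_\omega d\omega'
\left[\frac{\omega\,\phi_+(\omega')}{\omega'^2}
+\frac m\Lambda\frac{\phi_-(\omega')}{\omega'}\right],\label{kp}\\
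\frac{\partial\phi_-(\omega)}{\partial\ln\Lambda}&=
\ab\,[\,I_++I_--rI_3+I_4\,]_{\omega'>\omega}.\label{km}
\end{align}
The last two terms of (\ref{km}) come from the lines of (\ref{three}) that
survive for $\ub\rightarrow0$. In $I_+$ the second term of (\ref{kp}) has
relative size $m^2/(\omega\Lambda)$, so it loses a logarithm.

The amplitude $\phi_g$ is fed by the splitting of an antiquark into an
antiquark and a transverse gluon. For $\omega\ll\omega_g$ the gluon
propagator supplies the denominator $\Lambda\omega_g$, and the same phase space gives
\begin{equation}
\frac{\partial}{\partial\Lambda}\,
\bar q(\omega)g_s\slashed A_\perp(\omega_g)\ns
=\frac\ab2\,\bar q(\omega_g)\,
\frac{\gamma_\perp^\mu(\slashed p-m)\gamma_{\perp\mu}\ns}{\Lambda\omega_g}.
\end{equation}
For $\omega\rightarrow0$ this means
\begin{equation}
\frac{\partial\phi_g}{\partial\ln\Lambda}=\ab\,\frac{m\,\phi_+(\omega_g)}{\omega_g}.
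\label{kg}
\end{equation}
There is no other logarithmic source of $I_3$. The antiquark reaches
$\bar q\ns$ through the factor $(\frac\omega2\nbs+\slashed p_\perp-m)\ns$. After the azimuthal
average $p_\perp$ enters only through $|p_\perp|^2=\omega\Lambda-m^2$, so all
terms without a mass vanish linearly with $\omega$. A mass uses up the one
allowed power of $T$, and leaves (\ref{kg}). For the same reason $I_0$ has no
logarithmic real term. Finally, $\phi_g$ is bounded at both ends of the
integration over $\omega/\omega_g$. This integration gives no logarithm in
$I_4$, which we may therefore drop.

Virtual gluons with $l_-=\Lambda$ are exchanged between the fast color charge
and the slower partons. For $l_+<\omega$ they see a color singlet and cancel.
For $\omega<l_+<\Lambda$ the antiquark decouples, and the other slow partons
form a triplet. The result is the cusp term $-\ab\ln(\Lambda/\omega)$ of
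\cite{LN03}, which multiplies $\phi_\pm$ and, for $\omega\ll\omega_g$, also
$\phi_g$.

Let $\omega_0$ be the typical spectator momentum in the $B$ meson, and put
$t=\ln(\Lambda/\omega_0)$ and $y=\ln(\omega_0/\omega)$. Gluons with
$l_+>\omega_0$ give a common factor $e^{-\ab t^2/2}$. Let $N_i(t,y)$ be the
moment $I_i$ with this factor removed and with the integration restricted to
plus momenta above $\omega_0e^{-y}$. Then
\begin{equation}
\begin{aligned}
(\partial_t+\ab y)\,\partial_yN_+&=\ab N_+,\qquad\quad
(\partial_t+\ab y)\,\partial_yN_3=\ab N_+,\\
(\partial_t+\ab y)\,\partial_yN_-&=\ab\,(N_-+N_+-rN_3).
\end{aligned}
\label{evol}
\end{equation}
For weakly bound quarks these are equivalent to Eqs.~(15) and (A5) of
\cite{B3}.

\section{Weakly Bound Quarks}

Here $\omega_0=m$, and we keep all terms $(\alpha_sL^2)^n$ at fixed coupling.
The boundary values are $mN_\pm=1$ and $N_3=0$ at $y=0$. At the threshold $y=t$
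of the phase space, $\partial_yN_i=0$. The moments are
$I_i=e^{-z/2}N_i(L,L)$ and $I_0=e^{-z/2}/m$.

In the variables $\rho=\sqrt{\ab}\,t$ and $\sigma=\sqrt{\ab}\,y$, the
equations (\ref{evol}) are inverted by the operator
\begin{equation}
(KF)(\rho,\sigma)=\int_0^\sigma d\sigma'\int_{\sigma'}^\rho d\rho'\,
e^{-\sigma'(\rho-\rho')}F(\rho',\sigma').
\end{equation}
We introduce a parameter $\lambda$ and define $F_\lambda$ by
$F_\lambda=1+\lambda KF_\lambda$. The equation is of Volterra type, so its
iteration converges to an entire function of $\rho,\sigma,\lambda$. Put $F=F_1$
and $G=\partial_\lambda F_\lambda|_{\lambda=1}$, so that $G=K(G+F)$. Then
\begin{equation}
mN_+=F,\qquad mN_3=F-1,\qquad mN_-=F+r(F-1)+(1-r)G.
\label{Nsol}
\end{equation}

To find $F_\lambda$ on the diagonal, let $\Delta=\partial_\rho+\sigma$. From
$\Delta\partial_\sigma F_\lambda=\lambda F_\lambda$ and
$[\partial_\sigma,\Delta]=1$ it follows that
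\begin{equation}
\partial_\sigma\Delta^nF_\lambda=(\lambda+n)\Delta^{n-1}F_\lambda,\qquad n\geq1 .
\end{equation}
The derivative along the diagonal is $\Delta+\partial_\sigma-\rho$, and
$\partial_\sigma F_\lambda$ vanishes there. Hence the functions
$H_n(\rho)=e^{\rho^2/2}(\Delta^nF_\lambda)(\rho,\rho)$ obey
\begin{equation}
H_n'=H_{n+1}+(\lambda+n)H_{n-1},\qquad H_{-1}=0,\qquad H_n(0)=\delta_{n0}.
\label{chain}
\end{equation}
The initial values follow from $F_\lambda(\rho,0)=1$. This system fixes every
Taylor coefficient of $H_0$.

Now let $p_n(s)$ be the associated Hermite polynomials, defined by
$sp_n=p_{n+1}+(\lambda+n)p_{n-1}$, $p_0=1$ and $p_{-1}=0$. Askey and Wimp
\cite{AW} showed that for $\lambda>-1$ they are orthogonal with respect to the
probability density
\begin{equation}
w_\lambda(s)=\frac{1}{\sqrt{2\pi}\,\Gamma(1+\lambda)\,|D_{-\lambda}(is)|^2},
\end{equation}
where $D$ is the parabolic cylinder function. The integrals
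$\int e^{\rho s}p_nw_\lambda\,ds$ satisfy (\ref{chain}). Therefore, at the
physical point $\rho=\sigma=\sqrt z$,
\begin{equation}
F_\lambda=e^{-z/2}\int_{-\infty}^\infty ds\;e^{\sqrt z\,s}\,w_\lambda(s).
\label{Flam}
\end{equation}
The case $\lambda=1$ is Eq.~(17) of \cite{B3}. The general formula gives $G$
as a single integral as well.

Substituting (\ref{Nsol}) in (\ref{xiperp}) and (\ref{T1}), and using
$1-r=-1/(N_c^2-1)$, we arrive at
\begin{equation}
T_1(0)=\frac{\pi\alpha_sC_Ff_Bf}{N_cm_Bm_V}\,\frac{e^{-z/2}}{\ub^3}
\left\{2F+\ub-\frac{1}{N_c^2-1}\left[G+\frac\ub u(F-1)\right]\right\}.
\label{T1NR}
\end{equation}
Omitting the term $\ub$ in the braces gives $\xi_\perp$. At large $N_c$ the
soft form factor is simply its tree value times $e^{-z/2}F$.

We now compare with fixed-order calculations. By (\ref{chain}), the second,
fourth and sixth moments of $w_\lambda$ are $\lambda+1$,
$(\lambda+1)(2\lambda+3)$ and $(\lambda+1)(5\lambda^2+17\lambda+15)$. Hence
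\begin{equation}
F=1+\frac z2+\frac{z^2}{24}-\frac{z^3}{720}+\dots,\qquad
G=\frac z2+\frac{z^2}{8}+\frac{z^3}{720}+\dots
\label{series}
\end{equation}
Inserted in (\ref{ps}), these reproduce the pseudoscalar coefficients through
three loops, Eq.~(2.6) of \cite{B2}. For the vector meson with $u=\ub=1/2$,
and with $\ell=\alpha_sL^2/(4\pi)$, we find
\begin{equation}
\frac{\xi_\perp}{\xi_\perp^{\rm tree}}=1+\left(C_F-\frac{C_A}{2}\right)\ell
-\left(C_F^2-\frac{C_FC_A}{3}\right)\ell^2
+\left(\frac{29C_F^3}{90}-\frac{C_F^2C_A}{12}\right)\ell^3+\dots
\label{pred}
\end{equation}
The vector form factor of $B_c\rightarrow J/\psi$ has no factorizable term at
lowest order \cite{BY}, so it measures $\xi_\perp$. Its one-loop correction,
Eq.~(22) of \cite{QSY}, contains
$\frac{\alpha_s}{4\pi}(C_F-\frac12C_A)\ln^2(m_b/m_c)$, in agreement with
(\ref{pred}). This tests the new term in (\ref{xiperp}), without which neither
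color coefficient would be right. The higher terms are predictions. We have not
compared them with \cite{Shi}.

\section{Light Mesons}

We now take a massless spectator and general distribution amplitudes. We work
at leading order of renormalization-group improved perturbation theory, that
is, $\ab\rightarrow0$ with $\ab L$ fixed. The coupling and the amplitudes are
taken at the hard-collinear scale $\mu^2=Q\omega_0$. One assumption about long
distances is needed: configurations with $k_\perp\sim\Lambda_{QCD}$ are not
enhanced by a power of $Q$ over the standard scaling
$T_1\sim m_b^{-3/2}$ \cite{CZ}.

For $m=0$ the source (\ref{kg}) is absent, and $I_0$, $I_3$ and $I_4$ converge.
The terms of (\ref{A2}) that are singular at $\ub\rightarrow0$ are all contained
in (\ref{rung}), which holds for any transverse momentum of the antiquark.
The remaining terms have one power of $1/\ub$ fewer. Graphs with an extra
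parton in either meson are not singular in both variables. The doubly singular
part of the amplitude is therefore (\ref{tree}), and by (\ref{kp}) and
(\ref{km}) its two terms evolve independently. With $x=\ln(1/\ub)$, each has
the form $\ab\int dx\,dy\,{\cal B}(y){\cal V}(x)$, where
\begin{equation}
({\cal B},{\cal V})=\left(\phi_-,\ \frac{\phi}{\ub}\right)
\qquad\mbox{or}\qquad
({\cal B},{\cal V})=\left(\frac{\phi_+}{\omega},\ \psi\right).
\end{equation}
We denote the limits of ${\cal B}$ and ${\cal V}$ at large argument by $R_B$
and $R_V$, and the sum of all iterations of this integral by $\Phi$.

Iterating the evolution equation produces a ladder. Label each exchanged gluon
by $x=\ln(Q/l_-)$ and $y=\ln(\omega_0/|l_+|)$. Going from $B$ to $V$, $x$
decreases and $y$ increases, so the gluons are the inner corners of a staircase
in the quadrant $x,y>0$. Each has weight $\ab\,dx\,dy$. Between two successive
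gluons the virtual term gives $e^{-\ab y|\Delta x|}$. The product of these
factors is $e^{-\ab S}$, where $S$ is the area under the staircase. These
rules are symmetric under $x\leftrightarrow y$.

Let ${\cal B}(x,y)$ be the sum of the partial ladders that start in $B$, end in
an antiquark at $y$, and contain only real and virtual gluons with $x'>x$. Let
${\cal V}(x,y)$ be its mirror image, attached to $V$ and containing only gluons
with $y'>y$. They satisfy
\begin{equation}
(-\partial_x+\ab y)\,{\cal B}=\ab\int^y dy'\,{\cal B}(x,y'),\qquad
(-\partial_y+\ab x)\,{\cal V}=\ab\int^x dx'\,{\cal V}(x',y).
\label{BV}
\end{equation}
For $x,y$ of order one the cutoffs correspond to $k_\perp^2\sim\mu^2$. There
${\cal B}$ and ${\cal V}$ are the distribution amplitudes at the scale $\mu$,
up to corrections of order $\ab$. They include all single logarithms between
the hadronic scale and $\mu$. The gluons above $\mu$ supply the evolution factor
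of the heavy-to-light current \cite{BFPS},
\begin{equation}
U=\exp\int_\mu^{Q}\frac{d\nu}{\nu}\left[\Gamma_{\rm cusp}(\alpha_s(\nu))
\ln\frac\nu Q+\frac{5C_F\alpha_s(\nu)}{4\pi}\right],
\end{equation}
with $\Gamma_{\rm cusp}=C_F\alpha_s/\pi+\dots$ taken to two loops.

Fix a value $Y$. In every ladder there is exactly one gluon that takes the
antiquark from $y<Y$ to $y>Y$. Call its position $(x,y)$. The area $S$ splits
into the part with $x'>x$, the part with $y'>Y$, and a rectangle of area $xY$.
Summing over the ladders on both sides of this gluon gives
\begin{equation}
\Phi=\ab\int_0^\infty dx\;e^{-\ab xY}\,{\cal V}(x,Y)\int^Ydy\;{\cal B}(x,y).
\label{cut}
\end{equation}

The functions in (\ref{cut}) are nearly constant. Differentiating the first
equation (\ref{BV}) with respect to $y$, we find
\begin{equation}
(-\partial_x+\ab y)\,\partial_y{\cal B}=0 .
\end{equation}
A slope in $y$ thus decays as $e^{-\ab y|\Delta x|}$. The evolution extends over
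$|\Delta x|\sim1/\ab$, so ${\cal B}$ has a plateau for $y\gg1$. On the plateau
the two terms of order $\ab y$ in (\ref{BV}) cancel, and
$\partial_x{\cal B}$ is of relative order $\ab$. Single-logarithmic terms of
the kernel and the running of the coupling act at this same order. The mirror
argument applies to ${\cal V}$. For $1\ll x,y\ll1/\ab$ we therefore have
\begin{equation}
{\cal B}(x,y)=R_B\,[1+O(\ab x,\ab y)],\qquad
{\cal V}(x,y)=R_V\,[1+O(\ab x,\ab y)].
\end{equation}

We now choose $Y=\ab^{-1/2}$. The exponential in (\ref{cut}) confines $x$ to
values of order $\ab^{-1/2}$, well inside the plateau. Long distances are
reached only at $x\simeq L-Y$. There the rectangle gives a suppression
$\exp(-{\rm const}/\sqrt\ab)$, and by our assumption nothing compensates it.
The strips in which $x$ or $y$ is of order one have relative weight
$\sqrt\ab$. The same is true of every correction with one logarithm fewer,
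including the singly divergent terms omitted from (\ref{tree}), because each
remaining logarithm is of order $\ab^{-1/2}$. Hence
\begin{equation}
\Phi=R_BR_V\;\ab Y\int_0^\infty dx\,e^{-\ab xY}\,\left[1+O(\sqrt\ab)\right]
=R_BR_V\left[1+O(\sqrt\ab)\right].
\label{rule}
\end{equation}
Both $Y$ and the coupling have cancelled. The factorizable term in (\ref{T1})
converges and is of order $\ab$. We conclude that
\begin{equation}
T_1(0)=\frac{2\pi^2f_B}{N_cm_B}\,U
\Big[f_\perp\,\phi_-(0)\,\phi'(0)+f_\parallel m_V\,\phi_+'(0)\,\psi(0)\Big]
\Big[1+O(\sqrt{\alpha_s})\Big].
\label{main}
\end{equation}
All hadronic quantities, including the static decay constant $f_B$, are taken
at the scale $\mu$. The primes denote derivatives with respect to $\ub$ and
$\omega$. For other large values of $Q$, the same formula with prefactor
${\cal C}U$ gives $\xi_\perp$.

Eq.~(\ref{main}) scales as $m_b^{-3/2}$. It carries the same factor $U$ as a
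one-gluon exchange but no power of $\alpha_s$, in accord with the size found
for the soft form factor in \cite{LN04}. The long-distance information enters
only through the four end-point values.

We can test (\ref{rule}) in two ways. First, the function $\ab F$ of section 5
is a ladder sum of the same kind, with ${\cal B}$ and ${\cal V}$ starting as
delta functions. Each develops a plateau of height $\ab L$, so (\ref{rule})
predicts $F\rightarrow\ab L^2=z$. This is indeed the limit of (\ref{Flam}),
since $w_1\rightarrow s^2e^{-s^2/2}/\sqrt{2\pi}$ at large $s$, and it is the
limit found in \cite{B1}.

Second, consider the states $j$ of a free massless pair with squared mass below
$s_0\ll Q\omega_0$, created by the twist-two current. The zeroth-order
$B$-meson sum rule \cite{DFH} and the two-body phase space give
\begin{equation}
\sum_jf_j\,\xi_j=\frac{f_Bm_B\,s_0}{Q^2}\,\phi_-(0),\qquad
\sum_jf_j^2\,\phi_j(\ub)=\frac{N_cs_0}{2\pi^2}\,u\ub .
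\end{equation}
These obey $\sum_jf_j\xi_j={\cal C}\,\phi_-(0)\sum_jf_j^2\phi_j'(0)$. The
coefficient of the first term of (\ref{main}), obtained here from infinitely
many gluon exchanges, thus coincides with that of the direct overlap of free
quarks.

\section{Branching Ratio $BR(B\rightarrow K^{*}+\gamma)$}

The dipole operator contributes
\begin{equation}
BR=\tau_B\,\frac{\alpha G_F^2m_B^5}{32\pi^4}\,|V_{tb}V_{ts}^*|^2\,|C_7|^2\,T_1(0)^2 .
\end{equation}
Together with (\ref{main}), this fixes its heavy-quark limit without the
cutoff of \cite{DD}.

The physical $b$ quark is far from that limit, which requires $z\gg1$. With the
value $\alpha_s=0.38$ used in \cite{DD}, $m_B=5.28$ GeV and $m_V=0.892$ GeV, one
has $z\simeq0.255$. Simple model amplitudes inserted in (\ref{main}) give a form
factor of order one, several times the sum-rule value of about $0.3$
\cite{BSZ}. Eq.~(\ref{main}) should therefore not be used at the physical mass.

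Eq.~(\ref{T1NR}) holds for any $z$, although for the $K^*$ it is only a
constituent model. The $B$ wave function of \cite{DD} peaks at a spectator
fraction $a$, so we set $m=am_B$. From (\ref{series}), $F\simeq1.130$ and
$G\simeq0.136$. The resummation multiplies the tree-level $T_1(0)$ by $0.97$
for $a=0.05$ and by $0.95$ for $a=0.1$. The rate decreases by $6-9\%$, whereas
the overall Sudakov factor alone would lower it by about $22\%$.

For an absolute estimate we take $f_B=0.19$ GeV, $f=0.20$ GeV, $|C_7|=0.31$,
$|V_{tb}V_{ts}^*|=0.041$, $\alpha=1/137$ and $\tau_B=1.52$ ps. Then $T_1(0)$
goes from $0.37$ at $a=0.05$ to $0.22$ at $a=0.06$, and the branching ratio from
$6.6\times10^{-5}$ to $2.3\times10^{-5}$. This range contains the measured value
of about $4\times10^{-5}$. The strong dependence on $a$ and the neglected single
logarithms make these numbers an illustration only. They do not compete in
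precision with sum-rule determinations.

\section{Conclusions}

We have summed the end-point logarithms of the radiative transition
$B\rightarrow V\gamma$. For weakly bound quarks, Eqs.~(\ref{Flam}) and
(\ref{T1NR}) give the double logarithms of $T_1(0)$ to all orders. They extend
the pseudoscalar results of \cite{B1,B2,B3} and agree with the one-loop
calculation for the $J/\psi$. For light mesons, Eq.~(\ref{main}) replaces the
divergent convolutions by the end-point values of the distribution amplitudes.
The soft form factor is then calculable in the heavy-quark limit and is of order
$\alpha_s^0$.

Both derivations rest on the usual all-order analysis of momentum regions, and
the second also assumes the standard power counting at long distances. The
$\ell^2$ term of (\ref{pred}) can be tested with the small-$m_c$ limit of a
two-loop calculation. A quantitative use of (\ref{main}) would require the
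corrections at finite $z$, which we have not computed.

\end{document}
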